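\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,esint,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\B}{\mathcal B}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{remark}[lem]{Remark}
\newtheorem*{AAA}{Theorem A}
\newtheorem*{BBB}{Theorem B}
\newtheorem*{CCC}{Theorem C}
\numberwithin{equation}{section}

\title[Ring-type blow-ups and the Brunn--Minkowski inequality]{Ring-type blow-ups in a singular perturbation problem and the Brunn--Minkowski inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Karakhanyan's classification of the blow-ups of limits of $\Delta u_\e=\beta_\e(u_\e)$ in $\R^2$ and $\R^3$. Its main assertion is that a nonnegative blow-up in $\R^3$ whose positivity set meets the unit sphere in a ring is the Alt--Caffarelli cone. We attach a convex body to such a blow-up and obtain rotational symmetry from the Brunn--Minkowski inequality and two integral identities. No theorem on free boundary minimal surfaces is quoted, and no regularity of the free boundary is assumed.
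\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $u$ be a locally uniform limit, along a sequence $\e_j\to0$, of solutions of
\begin{equation}\label{pde}\tag{$\mathcal P_\e$}
\Delta u_\e=\beta_\e(u_\e),\qquad |u_\e|\le1\qquad\text{in }B_1\subset\R^N.
\end{equation}
Here $\beta_\e(t)=\e^{-1}\beta(t/\e)$, where $\beta\ge0$ is smooth and supported in $[0,1]$, and
\begin{equation}\label{beta}
\int_0^1\beta=M>0,\qquad \{\beta>0\}\text{ is an interval}.
\end{equation}
The limit is a stationary point of the Alt--Caffarelli functional, but it need not be a minimizer. Karakhanyan \cite{K} described its blow-ups in three theorems. The first two prepare for the third, which is the main result.

\begin{AAA}
Every blow-up of $u$ at $x_0\in\p\{u>0\}$ is homogeneous of degree one, possibly zero. If $N=2$ and $x_0$ is non-degenerate, then up to a rotation the blow-up is
\begin{itemize}
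\item[(1)] the half-plane solution $\sqrt{2M}\,x_1^+$, or
\item[(2)] a wedge $a|x_1|$ with $0<a\le\sqrt{2M}$, or
\item[(3)] a two-plane solution $ax_1^+-bx_1^-$ with $a,b>0$ and $a^2-b^2=2M$.
\end{itemize}
\end{AAA}

In the next two theorems $N=3$, $u\ge0$, and $u_0=rg(\sigma)$, $\sigma\in\Sp^2$, is a blow-up at a non-degenerate point. We put
\[
\Om=\{g>0\}\subset\Sp^2,\qquad \Gamma=\p\{u_0>0\}\setminus\{0\}.
\]

\begin{BBB}
\textup{(1)} Let $\mathfrak C$ be a component of $\Gamma$ that meets the measure theoretic boundary of $\{u_0>0\}$. Then $\mathfrak C$ is smooth, and $\mathfrak C\cup\{0\}$ bounds a convex cone on which $u_0=0$. From the other side $u_0$ is smooth up to $\mathfrak C$, with $|\na u_0|=\sqrt{2M}$ there. In particular, all points of $\mathfrak C$ are non-degenerate and lie in the measure theoretic boundary, whose only possible singular point is the origin.

\textup{(2)} If $\Sp^2\setminus\Om$ has finitely many components and $u_0$ is not a wedge, then every component of $\Gamma$ is of this kind.
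\end{BBB}

\begin{CCC}
The map $X=g\sigma+\na_{\Sp^2}g$ is harmonic and weakly conformal from $\Om$ to $\overline B_{\sqrt{2M}}$. Unless $u_0$ is a half-plane solution or a wedge, in which case $X$ is locally constant, it is a minimal immersion away from isolated branch points. It meets $\p B_{\sqrt{2M}}$ orthogonally along the curves $\mathfrak C\cap\Sp^2$ of Theorem B.

If $\Om$ is homeomorphic to a disk, then $u_0$ is a half-plane solution. If $\Om$ is homeomorphic to a ring, then $u_0$ is the Alt--Caffarelli cone and $X(\Om)$ is a piece of a catenoid. That is, after a rotation,
\begin{equation}\label{AC}
g=\sqrt{2M}\,p\sqrt{1-p^2}\,\big(1-\sigma_3\artanh\sigma_3\big)^+,\qquad p\artanh p=1,\quad 0<p<1.
\end{equation}
\end{CCC}

These statements differ from those of \cite{K} in two places. First, the interval condition in \eqref{beta} is not stated there, but Theorems A and C are false whenever it fails (Remark \ref{rem-beta}). Second, \cite{K} asserts that the whole free boundary has at most one singular point. When $\Sp^2\setminus\Om$ has infinitely many components we prove this only for the components in Theorem B(1). Theorem C is not affected.

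Here is the idea for the ring. Let $k$ be the geodesic curvature of $\p\Om$ and let
\begin{equation}\label{Q}
Q(h)=\int_\Om|\na h|^2-\int_{\p\Om}kh^2 .
\end{equation}
The form $X\times *dX$ has a primitive $Z$, which parametrizes the boundary of a convex body. If $P$ is the support function of this body and $f$ is homogeneous of degree one, Stokes' theorem gives
\begin{equation}\label{key}
Q(f\circ X)=-2\int_{\Sp^2}P\,\det(\na^2_{\Sp^2}f+fI).
\end{equation}
The right side is minus the second variation of the volume of the body. By the Brunn--Minkowski inequality, $Q$ therefore has only one negative direction, and so only three on $\R^3$-valued functions. A second identity exhibits three negative directions and a further null direction, the angular derivative of $X$. The latter must then lie in the kernel of $Q$, and this says that $\p\Om$ consists of circles.

\subsection*{Related works}
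The cone \eqref{AC} comes from \cite{AC}. The correspondence between $g$ and minimal surfaces in a ball, and the case of a smooth disk, are due to Souam \cite{S05}. Non-rotational solutions with many boundary curves were found in \cite{HKM}.

For the ring, \cite{K} sketches a reflection argument. Later authors regarded even the smooth case as open. It was settled in 2026 by Parise and Zhu \cite{PZ}, see also \cite{S26}, as a consequence of the uniqueness of the critical catenoid. We know of three proofs of that uniqueness. Each shows that $Q$ has index one and then quotes a rigidity theorem of Fraser and Schoen \cite{FS}. Parise and Zhu construct an axis and global stream coordinates, and compare a Neumann with a Dirichlet eigenvalue problem. Zhao \cite{Z} uses Dirac operators and the Fraser--Li eigenvalue bound. Chodosh and Gianocca \cite{CG} transfer $Q$ to the sphere by radial projection and prove an index theorem for nonnegative divergence-free tensors.

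Thus the statement of Proposition \ref{prop-index} is known. Our gain is in its proof: identity \eqref{key} replaces the analysis of an auxiliary operator by the concavity of volume. The closest earlier argument is that of \cite{CG}, whose tensor should be the cofactor matrix of $\na^2_{\Sp^2}P+PI$. We know that paper only from the accounts in \cite{PZ,Z}, and we claim no priority over it for the link with convexity. The formula for $Z$ is the classical one of Lelieuvre, and the passage from $Q$ to a convex body has a discrete model in work of Lov\'asz \cite{L} and Izmestiev \cite{I}. The dimension count in Section \ref{sec-sym} is the argument of \cite{FS}. We write its test fields explicitly, so that the second variation of area is not needed. The covering argument in Lemma \ref{lem-radial} is as in \cite{RV,S26}.

For Theorems A and B we use the monotonicity formula and the pairs $(u,\chi)$ of Weiss \cite{W98,W03} in place of Spruck's formula. Lemma \ref{lem-chi} is due to Kriventsov and Weiss \cite{KW}, the slopes in Theorem A go back to \cite{CLW}, and the sign of $k$ is obtained as in \cite{CJK}. We include proofs of all these facts.

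\smallskip
Section 2 fixes notation. Section 3 treats limits in any dimension, and Sections 4, 5 and 6 prove Theorems A, B and C. A reader interested only in smooth rings needs only \eqref{bc}, the sign of $k$, and Section 6. The three results that we quote, apart from textbook facts, are stated in the Appendix.

\section{Notation}

Dividing $u_\e$ and $\e$ by $\sqrt{2M}$, and $\beta$ by $2M$, we assume from now on that $2M=1$. We write $\B(t)=\int_0^t\beta$ and $t^\pm=\max(\pm t,0)$. A \emph{blow-up} of $u$ at a zero $x_0$ is a locally uniform limit of $u(x_0+r_jx)/r_j$ with $r_j\to0$. The point $x_0$ is \emph{non-degenerate} if $\liminf_{r\to0}r^{-1}\fint_{B_r(x_0)}u^+>0$; every blow-up at such a point is positive somewhere. The \emph{measure theoretic boundary} of a set consists of the points where both the set and its complement have positive upper density. For functions on $\Sp^2$, the operators $\na$ and $\Delta$ are those of the round metric. Integrals over $\p\Om$ are taken with respect to arc length.

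\section{Monotonicity formula of Weiss}

By Proposition \ref{prop-lip}, the next lemma applies locally to the solutions of \eqref{pde}.

\begin{lem}\label{lem-limit}
Let $\Delta u_j=\beta_{\e_j}(u_j)$ and $|\na u_j|\le L$ on open sets exhausting $U\subset\R^N$. Suppose that $\e_j\to0$ and $u_j\to u$ locally uniformly. Then $\na u_j\to\na u$ in $L^2_{loc}$, and a subsequence of $\chi_j=2\B(u_j/\e_j)$ converges in $L^1_{loc}$ to some $\chi:U\to\{0,1\}$, with $\chi=1$ on $\{u>0\}$ and $\chi=0$ on $\{u<0\}$. The function $u$ is subharmonic, it is harmonic in $\{u\ne0\}$, and
\begin{equation}\label{stat}
\Delta(u^2)=2|\na u|^2,\qquad \dv(2\na u\otimes\na u)=\na(|\na u|^2+\chi).
\end{equation}
\end{lem}

\begin{proof}
The measures $\mu_j=\Delta u_j\ge0$ have locally bounded mass, and $0\le u_j\mu_j\le\e_j\mu_j$. Hence $\Delta u\ge0$ and $u\Delta u=0$, which gives the first identity. Moreover $2|\na u_j|^2=\Delta(u_j^2)-2u_j\mu_j\to2|\na u|^2$ as distributions, so the gradients converge strongly. The bound $|\na\chi_j|\le2L\mu_j$ gives compactness of $\chi_j$. Since $\beta(u_j/\e_j)=\e_j\mu_j\to0$ in $L^1_{loc}$, condition \eqref{beta} forces $\chi\in\{0,1\}$. The second identity holds for $(u_j,\chi_j)$ and passes to the limit.
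\end{proof}

We call $(u,\chi)$ a \emph{limit pair}. Rescalings of a limit pair are limit pairs with the same $L$. By the lemma and a diagonal argument, rescalings centered at zeros of $u$ subconverge to a limit pair: the first entries locally uniformly and in $H^1_{loc}$, the second in $L^1_{loc}$.

For a zero $x_0$ of $u$, regard $v(r)=u(x_0+r\,\cdot)/r$ as an element of $L^2(\Sp^{N-1},d\sigma/|B_1|)$. Let a dot denote $r\p_r$, and set
\[
W(x_0,r)=\fint_{B_r(x_0)}(|\na u|^2+\chi)-\|v\|^2 .
\]

\begin{lem}\label{lem-weiss}
For almost every $r$,
\begin{equation}\label{weiss}
W=\langle v,\dot v\rangle+\fint_{B_r(x_0)}\chi,\qquad \dot W=2\|\dot v\|^2 .
\end{equation}
For every blow-up pair $(u_0,\chi_0)$ at $x_0$, the function $u_0$ is homogeneous of degree one and $\fint_{B_1}\chi_0=W(x_0,0+)$. Hence $\Theta(x_0):=W(x_0,0+)$ is the Lebesgue density of $\chi$ at $x_0$. It is upper semicontinuous on $\{u=0\}$.
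\end{lem}

\begin{proof}
Integrate the two identities \eqref{stat} over $B_r(x_0)$ against $1$ and $x-x_0$ respectively. Since $u_r=v+\dot v$, we get
\[
\fint_{B_r}|\na u|^2=\langle v,v+\dot v\rangle,\qquad
r\frac d{dr}\fint_{B_r}(|\na u|^2+\chi)=2\|v+\dot v\|^2-2\fint_{B_r}|\na u|^2 ,
\]
and \eqref{weiss} follows. So $W$ is monotone and bounded. For a blow-up pair it is therefore constant, equal to $W(x_0,0+)$, and \eqref{weiss} gives $\dot v=0$ and the value of $\fint_{B_1}\chi_0$. Finally, $\Theta$ is a decreasing limit of continuous functions.
\end{proof}

In the next two lemmas $(u,\chi)$ is a limit pair on $\R^N$ with $u\ge0$, $u(0)=0$ and $u\not\equiv0$.

\begin{lem}\label{lem-chi}
Almost everywhere, $\chi$ is the characteristic function of $\{u>0\}$.
\end{lem}

\begin{proof}
Otherwise $\{u=0,\ \chi=1\}$ has a density point $x_0$, and $\Theta(x_0)=1$. The mean value inequality gives $\sup_{B_{r/2}(x_0)}u\le o(1)\sup_{B_r(x_0)}u$, so $H(r)=\|v\|^2$ vanishes to infinite order at $0$. Choose $R$ with $H(R)>0$, and let $(r_0,R]$ be the maximal interval on which $H>0$. On it put $m=(W-1)/H$ and $n=\dot H/2H$. By \eqref{weiss} and the Cauchy--Schwarz inequality, $0\le m\le n$ and $\dot m\ge2n(n-m)\ge0$. Thus
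\[
n\le m+1+n(n-m)\le m(R)+1+\dot m/2 .
\]
Integration gives $H(r)\ge cr^{2m(R)+2}$ with $c>0$. So $r_0=0$ and $H$ vanishes to finite order, a contradiction.
\end{proof}

\begin{lem}\label{lem-grad}
$|\na u|\le1$.
\end{lem}

\begin{proof}
Suppose $\Lambda=\sup_{\{u>0\}}|\na u|>1$. Take points at which $|\na u|\to\Lambda$, and rescale about their nearest zeros so that the distance becomes one. In the limit we get a limit pair whose first entry $w\ge0$ vanishes at $0$ and is harmonic in a ball $B_1(e)$, $|e|=1$, with $|\na w|\le\Lambda=|\na w(e)|$. By the maximum principle $w=\Lambda x\cdot e$ in this ball.

Let $w_j\to w$ be the approximating solutions. Fix $\gamma>0$ with $1+\gamma<\Lambda^2$, and for $t$ near $0$ put
\[
q_j(t)=\big(\gamma+2\B(t/\e_j)+4N\Lambda t\big)^{1/2},\qquad \Phi_j(t)=\int_0^t\frac1{q_j},\qquad d(x)=\tfrac12-|x-\tfrac e2| .
\]
On a fixed neighborhood of $0$ the $q_j$ take values in a compact subset of $(0,\Lambda)$. There $\Phi_j\to\Phi$ uniformly, with $\Phi(t)>t/\Lambda$ for $t>0$. Since $d\le x\cdot e$, and $d<0$ outside $B_1(e)\cup\{0\}$, the function $\Phi(w)-d$ has a strict local minimum at $0$. So $\Phi_j(w_j)-d$ has local minima at points $x_j\to0$. At these points $|\na w_j|=q_j(w_j)$, whence
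\[
\Delta d\le\Delta\Phi_j(w_j)=\frac{\Delta w_j-q_jq_j'}{q_j}=-\frac{2N\Lambda}{q_j}\le-2N .
\]
This contradicts $\Delta d(0)=-2(N-1)$.
\end{proof}

\section{Proof of Theorem A}

Homogeneity is part of Lemma \ref{lem-weiss}. The rest is the case $N=2$ of the following lemma.

\begin{lem}\label{lem-2d}
Let $(u,\chi)$ be a limit pair on $\R^N$. If $u$ is homogeneous of degree one, depends on at most two variables and is positive somewhere, then it is one of the functions \textup{(1)--(3)}.
\end{lem}

\begin{proof}
Write $u=rg(\theta)$ in the plane of the two variables. Since $g''+g=0$ where $g\neq0$, each component of $\{g\ne0\}$ is a half-circle. After a rotation, $u=ax_1^++bx_1^-$ with $a>0$. By \eqref{stat}, $(\p_1u)^2-\chi$ is constant, so $a^2-1=b^2-\chi$ on $\{x_1<0\}$. If $b=0$, then $\chi=1-a^2\in\{0,1\}$ there, so $a=1$. If $b>0$, then $a=b$, and $a\le1$ by Lemma \ref{lem-grad}. If $b<0$, then $a^2-b^2=1$.
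\end{proof}

\begin{remark}\label{rem-beta}
\textup{If $\{\beta>0\}$ is not an interval, it has a component $(t_0,t_1)$ with $0<\B(t_0)<M$. A solution $\varphi>t_0$ of $\varphi'=(2\B(\varphi)-2\B(t_0))^{1/2}$ exists on all of $\R$, and $\e\varphi(x_1/\e)$ solves $\Delta u_\e=\beta_\e(u_\e)$. It converges to $(2M-2\B(t_0))^{1/2}x_1^+$, which has the wrong slope. A translation in $x_1$ arranges $|u_\e|\le1$ in $B_1$.}
\end{remark}

\section{The free boundary of blow-ups in $\R^3$}

From now on $u_0=rg(\sigma)$ is as in Theorem B. Then $\Delta g+2g=0$ in $\Om$. By Lemma \ref{lem-chi}, $\Theta$ is the density of $\{u_0>0\}$.

\subsection{Regular points}

\begin{lem}\label{lem-reg}
On $\Gamma$ the density $\Theta$ takes only the values $\frac12$ and $1$. Near a point with $\Theta=\frac12$, the set $\Gamma$ is a smooth surface and $u_0$ vanishes on one side of it. On the other side $u_0$ is positive and smooth up to $\Gamma$, with $|\na u_0|=1$ on $\Gamma$.
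\end{lem}

\begin{proof}
Let $y\in\Gamma$. By homogeneity $y\cdot\na u_0(x)=u_0(x)-(x-y)\cdot\na u_0(x)=O(|x-y|)$, so blow-ups at $y$ are constant in the direction $y$. By Lemma \ref{lem-2d}, each is a half-plane solution (and $\Theta(y)=\frac12$), a wedge (and $\Theta(y)=1$), or zero. In the last case \eqref{stat} makes $\chi_0$ constant, so $\Theta(y)\in\{0,1\}$. Hopf's lemma excludes the last case when a ball in $\{u_0>0\}$ touches $y$. Such points are dense in $\Gamma$, so $\Theta\ge\frac12$ on $\Gamma$ by semicontinuity.

Now let $\Theta(y)=\frac12$. By semicontinuity $\Theta=\frac12$ on $\Gamma$ near $y$, so all blow-ups there are half-plane solutions. Blowing up a touching test function shows that $u_0$ is a viscosity solution near $y$.

Take rescalings $u_j\to x_1^+$ at $y$. Their free boundary points $y_j$ cannot tend to a point of $\{x_1<0\}$, since that would give $\frac12\le W_{u_j}(y_j,r)\to0$ for a small fixed $r$. As $\chi_j\to0$ in $\{x_1<0\}$, it follows that $u_j=0$ in $B_1\cap\{x_1<-\delta\}$ for any $\delta>0$ and large $j$. Hence Proposition \ref{prop-flat} applies.
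\end{proof}

We call the points of $\Gamma$ with $\Theta=\frac12$ \emph{regular}.

\begin{lem}\label{lem-conn}
If $u_0$ is not a wedge, then $\Om$ is connected.
\end{lem}

\begin{proof}
On each component of $\Om$ we have $\int|\na g|^2=2\int g^2$. Given two components, some nontrivial combination of the two restrictions of $g$, extended by zero, has mean zero. Its Rayleigh quotient is $2$, so it is a linear function. The components are then opposite hemispheres, and Lemma \ref{lem-2d} applies.
\end{proof}

\subsection{The gradient map}
The map $X=g\sigma+\na g$ is the restriction of $\na u_0$ to $\Om$. Since $\na u_0$ is harmonic and homogeneous of degree zero, $X$ is harmonic on $\Om$. Its differential is the restriction of $D^2u_0$, a symmetric trace-free endomorphism of $T_\sigma\Sp^2$. We denote its eigenvalues by $\pm\kappa$. In particular $X$ is weakly conformal, $\sigma\cdot dX=0$ and $\sigma\cdot X=g$.

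At regular points of $\p\Om$, let $\tau$ be a unit tangent and $\nu$ the outer unit conormal of $\Om$. The geodesic curvature $k$ is defined by
\begin{equation}\label{frenet}
\p_\tau\sigma=\tau,\qquad\p_\tau\tau=-\sigma+k\nu,\qquad\p_\tau\nu=-k\tau ,
\end{equation}
so that $k\ge0$ where $\{g=0\}$ is convex. At these points
\begin{equation}\label{bc}
X=-\nu,\qquad\p_\tau X=k\tau,\qquad\p_\nu X=kX ,
\end{equation}
the last because $dX$ is symmetric and trace-free. The function $|X|^2$ is subharmonic and at most $1$. By Hopf's lemma $2k=\p_\nu|X|^2>0$, unless $X$ is constant on the connected set $\Om$. Thus
\begin{equation}\label{kpos}
k>0\text{ at all regular points, unless $u_0$ is a half-plane solution.}
\end{equation}

\subsection{Proof of Theorem B}
We may assume that $u_0$ is neither a half-plane solution nor a wedge.

(1) By Lemma \ref{lem-reg}, $\mathfrak C$ contains a regular point. Let $C$ be the adjacent component of the interior of $\{u_0=0\}$. It is an open cone, and every point of $\p C\setminus\{0\}$ at which $C$ has positive lower density is regular.

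We claim that if $x,y,w$ are linearly independent and $[x,y]\cup[y,w]\subset C$, then $[x,w]\subset C$. If not, let $y'$ be the first point of $[y,w]$ for which $[x,y']$ meets $\p C$, say at $z$. Then $C$ contains the cone over the open triangle $xyy'$, and hence an open half-ball centered at $z$. So $z$ is regular and $k(z/|z|)\le0$, contrary to \eqref{kpos}.

Applying the claim along polygonal paths in general position shows that $\overline C$ is convex. Its interior is a connected open subset of $\{u_0=0\}$, so it equals $C$. A convex open set has positive density at each boundary point, so all of $\p C\setminus\{0\}$ is regular. Since $k>0$, the cone $\overline C$ contains no line. Hence $D=\overline C\cap\Sp^2$ is a smooth strictly convex disk in an open hemisphere. The connected set $\p C\setminus\{0\}$ is open and closed in $\Gamma$, so it equals $\mathfrak C$. Note that $D$ is a component of $\{g=0\}$.

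(2) It is enough to show that each component $K$ of $\{g=0\}$ contains a regular point. Suppose that $K$ does not, so that $\Theta=1$ on $K\cap\Gamma$. Then $K$ has no interior, since a disk in $K$ touching $\Gamma$ would give a point with $\Theta\le\frac12$. So $K\subset\Gamma$, and $K$ has measure zero by the Lebesgue density theorem.

By Lemma \ref{lem-conn} the set $\Sp^2\setminus K$ is connected, and hence simply connected. So $K$ lies in a smooth topological disk $U$ of arbitrarily small area with $\overline U\setminus K\subset\Om$. When the area is small, the first Dirichlet eigenvalue of $U$ exceeds $2$, and there is a solution $\ell>0$ of $\Delta\ell+2\ell=0$ on $\overline U$.

In the cone over $U$ we have $\chi=1$ almost everywhere. Separating variables in \eqref{stat} gives
\[
\Delta(g^2)=2|\na g|^2-4g^2,\qquad \dv(2\na g\otimes\na g)=\na(|\na g|^2-2g^2)\qquad\text{in }U .
\]
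Take a stereographic coordinate $z$ with pole outside $\overline U$, in which the metric is $\lambda|dz|^2$. These equations become $(g^2)_{z\bar z}=2|g_z|^2-\lambda g^2$ and $(g_z^2)_{\bar z}=-\lambda gg_z$. The function $m=\ell_z/\ell$ satisfies $m_{\bar z}=-\lambda/2-|m|^2$. Therefore
\[
F=\ell^2\big((g/\ell)_z\big)^2=g_z^2-m(g^2)_z+m^2g^2\qquad\text{satisfies}\qquad F_{\bar z}=-2m|F|
\]
as distributions in $U$. So $F_{\bar z}=bF$ with $b$ bounded. If $\phi$ is the Cauchy transform of $b$, then $\phi$ is continuous and $e^{-\phi}F$ is holomorphic. Thus $F$ has nonnegative winding number along each positively oriented Jordan curve in $U$ on which it does not vanish.

Take a regular value $\delta$ of $g/\ell$ with $0<\delta<\min_{\p U}g/\ell$. A component of $\{g/\ell=\delta\}$ is such a curve. The normal field $\na(g/\ell)$ turns once along it, so $(g/\ell)_z$ has winding number $-1$ and $F$ has winding number $-2$. This is a contradiction.\qed

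\section{Proof of Theorem C}

\subsection{The minimal surface and the disk}
We have seen that $X$ is harmonic and weakly conformal, with normal $\sigma$ and $|X|\le1$. In a conformal coordinate $X_z$ is holomorphic, so its zeros are isolated unless $X$ is constant on a component of $\Om$. By Lemma \ref{lem-conn}, that happens only for half-plane solutions and wedges. Orthogonality at the boundary is the last equation in \eqref{bc}.

If $\Om$ is a disk or a ring, its complement has one or two components respectively, and $\p\Om$ is smooth by Theorem B. Both $g$ and $\sigma$ are annihilated by $\Delta+2$, so Green's formula gives
\begin{equation}\label{balance}
\int_{\p\Om}\sigma=0 .
\end{equation}
If $\Om$ is a disk and $u_0$ is not a half-plane solution, then $\p\Om$ lies in an open hemisphere, which contradicts \eqref{balance}. This settles the disk.

\subsection{The ring is a radial graph}
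From now on $\Om=\Sp^2\setminus(D_1\cup D_2)$, where the $D_i$ are disjoint convex disks with $k>0$. Identify $\overline\Om$ conformally with a cylinder $[0,T]\times\R/2\pi\mathbb Z$ with coordinate $z=s+it$. Put $\rho=|X_s|=|X_t|$.

The function $X_z\cdot\sigma_z$ is holomorphic, because $X_{z\bar z}=0$ and $\sigma_{z\bar z}$ is parallel to $\sigma$. By \eqref{bc} it equals $-\frac12k|\sigma_t|^2=-\rho^2/2k$ on the boundary. Being real there, it is a nonzero constant. Hence $\rho>0$ on $\overline\Om$, and
\begin{equation}\label{hopf}
X_s=\pm\rho X\quad\text{and}\quad\rho^2/k\text{ is constant}\qquad\text{on }\p\Om .
\end{equation}
We choose the direction of $t$ so that $X_s\times X_t=\rho^2\sigma$. Then
\begin{equation}\label{det}
\det(X,X_s,X_t)=g\rho^2>0\qquad\text{in }\Om .
\end{equation}
Let $D_i^*=\{y\in\Sp^2:y\cdot\sigma\le0\text{ for all }\sigma\in D_i\}$ be the polar disk of $D_i$. It is convex, and since $k>0$, the outer normal $X=-\nu$ of $D_i$ maps $\p D_i$ diffeomorphically onto $\p D_i^*$.

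\begin{lem}\label{lem-radial}
The disks $D_1^*$ and $D_2^*$ are disjoint, and $\Pi=X/|X|$ is a diffeomorphism from $\Om$ onto $\Sp^2\setminus(D_1^*\cup D_2^*)$ and a homeomorphism of the closures.
\end{lem}

\begin{proof}
By \eqref{det}, $\Pi$ is a local diffeomorphism in $\Om$. Let $\sigma(r)$ be the unit speed geodesic entering $\Om$ normally at $\sigma_0\in\p D_i$. Since $dX(\nu)\cdot\nu=-k$, for small $r>0$ we have
\[
\frac d{dr}\,X(\sigma(r))\cdot\sigma_0=-\sin r\;dX(\sigma')\cdot\sigma'>0 .
\]
So $\Pi$ sends the points of $\Om$ near $\p D_i$ to the outside of $D_i^*$.

Near $\p D_i^*$ use as coordinates the signed distance $d$ to this curve and the nearest point $\varphi$ on it. Then $(s,\varphi\circ\Pi)$ are coordinates on a collar of $\p D_i$, in which $\Pi$ reads $(s,\varphi)\mapsto(d(s,\varphi),\varphi)$. Here $d=0$ on the boundary, while $d>0$ and $d_s\ne0$ in the interior. Thus $\Pi$ maps this collar homeomorphically onto an outer collar of $D_i^*$.

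Glue $D_1^*$ and $D_2^*$ to $\overline\Om$ along $X$, and extend $\Pi$ to them by the identity. This is a local homeomorphism from a closed connected surface to $\Sp^2$. It is therefore a covering, and hence a homeomorphism.
\end{proof}

\subsection{The convex body}
Let $Q(\cdot,\cdot)$ be the bilinear form of \eqref{Q}.

\begin{prop}\label{prop-index}
If $h\in C^\infty(\overline\Om)$ and $\int_{\p\Om}kh=0$, then $Q(h)\ge0$. If moreover $Q(h)=0$, then $\p_\nu h=kh$ on $\p\Om$.
\end{prop}

\begin{proof}
\emph{Step 1: the body.} Since $X$ is harmonic, the equations
\[
Z_s=-X\times X_t,\qquad Z_t=X\times X_s
\]
are compatible. By \eqref{hopf}, $Z_t=0$ on the boundary. So $Z$ is single-valued, and it equals a constant $Z_i$ on $\p D_i$. By \eqref{det},
\begin{equation}\label{dZ}
X\cdot dZ=0,\qquad dZ\cdot dX=g\rho^2(ds^2+dt^2).
\end{equation}
Give $Z$ the value $Z(s,t)$ on the ray through $X(s,t)$, and the value $Z_i$ on the cone over $D_i^*$. By Lemma \ref{lem-radial} this defines a continuous field on $\R^3\setminus\{0\}$. Put $P(x)=x\cdot Z(x)$.

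On the cone over $D_i^*$ the function $P$ is linear. At the remaining points $x=rX$, \eqref{dZ} gives $\na P=Z$ and $D^2P(dx,dx)=r\,dZ\cdot dX\ge0$. A line missing the origin is cut by the two convex cones into at most five intervals. On each of them $P$ is convex, and its derivative, a component of $Z$, is continuous along the whole line. Hence $P$ is convex on $\R^3$.

\emph{Step 2: proof of \eqref{key}.} Extend $f\in C^\infty(\Sp^2)$ to be homogeneous of degree one, and let $G$ be its gradient in $\R^3$, which is homogeneous of degree zero. On the cylinder we write $G$ for $G\circ X$, and put $h=f\circ X$. Then
\[
X\cdot G=h,\qquad X\cdot dG=0,\qquad dh=G\cdot dX .
\]
Consequently $h_{ss}+h_{tt}=G_s\cdot X_s+G_t\cdot X_t$, and $\p_\nu h=kh$ by \eqref{bc}.

At $y\in\Sp^2$, the $\R^3$-valued form $d(G\times dG)$ is $2\det(\na^2f+fI)\,y$ times the area form. We apply Stokes' theorem on $D_1^*$, on $D_2^*$, and on the cylinder, which $\Pi$ maps to the rest of the sphere preserving orientation. The boundary terms cancel, and $dZ=0$ on the disks. So
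\begin{align*}
2\int_{\Sp^2}P\det(\na^2f+fI)&=\int_{\Sp^2}Z\cdot d(G\times dG)
=\iint\big[Z_t\cdot(G\times G_s)-Z_s\cdot(G\times G_t)\big]\,ds\,dt\\
&=\iint\big[(X\times X_s)\cdot(G\times G_s)+(X\times X_t)\cdot(G\times G_t)\big]\,ds\,dt\\
&=\iint h\,(h_{ss}+h_{tt})\,ds\,dt=-Q(h).
\end{align*}

\emph{Step 3: conclusion.} Every $h\in C^\infty(\overline\Om)$ is an $H^1$ limit of functions $f\circ X$. Indeed, by Lemma \ref{lem-radial} we can choose $f$ with $h-f\circ X=0$ on $\p\Om$, and every function in $C_c^\infty(\Om)$ has the form $f\circ X$. By \eqref{key} and Proposition \ref{prop-BM}, $Q$ is therefore not negative definite on any two-dimensional subspace of $C^\infty(\overline\Om)$. Now $Q(1)<0$ and $Q(1,h)=-\int_{\p\Om}kh$. It follows that $Q\ge0$ on the hyperplane $\int_{\p\Om}kh=0$. If $h$ lies in this hyperplane and $Q(h)=0$, then $h$ is $Q$-orthogonal to the hyperplane and to $1$. So $Q(h,\cdot)=0$, which gives the boundary condition.
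\end{proof}

\subsection{The boundary curves are circles}\label{sec-sym}
For an $\R^3$-valued function $Y$, let $Q(Y)$ be the sum of $Q$ over the components. For $a\in\R^3$ write $\sigma_a=a\cdot\sigma$, and similarly $\tau_a$, $\nu_a$, $X_a$.

\begin{lem}\label{lem-Y}
Let $a\in\R^3$, $b\in\R$, and let $\xi=\xi_1+i\xi_2$ be holomorphic on the cylinder and smooth up to the boundary. If
\[
Y=a+bX-\xi_1X_s-\xi_2X_t
\]
satisfies $Y\cdot X=0$ on $\p\Om$, then $Q(Y)=-2\int_\Om\kappa^2\sigma_a^2$.
\end{lem}

\begin{proof}
The function $Y_z=bX_z-(\xi X_z)_z$ is holomorphic, so $Y$ is harmonic and $Q(Y)=\int_{\p\Om}Y\cdot(\p_\nu Y-kY)$. We compute the integrand in the frame $\nu,\tau,\sigma$.

By assumption $Y\cdot\nu=0$. Next, $X_z\cdot X_z=0$ implies $Y_z\cdot X_z=0$, whose imaginary part is $\p_\nu Y\cdot\p_\tau X+\p_\tau Y\cdot\p_\nu X=0$. With \eqref{bc} this gives
\[
\p_\nu Y\cdot\tau=-\p_\tau Y\cdot X=Y\cdot\p_\tau X=kY\cdot\tau .
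\]
So only the $\sigma$-component contributes. We have $Y\cdot\sigma=\sigma_a+bg$ in $\Om$, and hence $\p_\nu Y\cdot\sigma=\nu_a-b$ on $\p\Om$. By \eqref{balance},
\[
Q(Y)=\int_{\p\Om}\sigma_a(\nu_a-b-k\sigma_a)=\int_{\p\Om}(\sigma_a\nu_a-k\sigma_a^2).
\]
By \eqref{frenet}, $\p_\tau(\nu_a\tau_a)=k(\nu_a^2-\tau_a^2)-\sigma_a\nu_a$. Using this, and then $\Delta X=0$ and \eqref{bc}, we obtain
\[
Q(Y)=\int_{\p\Om}k(\nu_a^2-\tau_a^2-\sigma_a^2)=\int_{\p\Om}k\big(2X_a^2-|a|^2|X|^2\big)=\int_\Om\big(2|\na X_a|^2-|a|^2|\na X|^2\big).
\]
Finally $|\na X_a|^2=\kappa^2(|a|^2-\sigma_a^2)$ and $|\na X|^2=2\kappa^2$.
\end{proof}

The triples $(a,b,\xi)$ allowed in the lemma form a space of dimension four. Indeed, by \eqref{hopf} the condition $Y\cdot X=0$ says that $\xi_1$ is the harmonic function with boundary values $(X_a+b)/\rho$ at $s=T$ and $-(X_a+b)/\rho$ at $s=0$. It has a single-valued conjugate $\xi_2$ exactly when $\int\xi_1\,dt$ is the same on both circles. This determines $b$ linearly from $a$, and then $\xi_2$ is determined up to an additive constant.

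So some nonzero triple satisfies the three linear conditions $\int_{\p\Om}kY=0$. For this triple $Q(Y)\ge0$ by Proposition \ref{prop-index}, and Lemma \ref{lem-Y} forces $a=0$. Then $b=0$ and $\xi_1=0$, so $Y$ is a nonzero constant multiple of $X_t$. Since $Q(Y)=0$, the equality case of Proposition \ref{prop-index} applies to each component of $X_t$. It reads
\[
X_{ts}=\pm\rho X_t\qquad\text{on }\p\Om .
\]
Differentiating $X_s=\pm\rho X$ in $t$ and comparing, we find $\rho_t=0$ on $\p\Om$. By \eqref{hopf}, $k$ is constant on each boundary curve, so both curves are circles.

\subsection{Identification of the catenoid}
Let the $x_3$-axis be the axis of $\p D_1$. The derivative of $g$ along rotations about this axis is annihilated by $\Delta+2$ and has zero Cauchy data on $\p D_1$. By unique continuation it vanishes in $\Om$. Hence $\Om=\{-p<\sigma_3<q\}$, and Legendre's equation gives
\[
g=A\sigma_3+B(1-\sigma_3\artanh\sigma_3)\qquad\text{in }\Om .
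\]
By \eqref{balance}, $p\sqrt{1-p^2}=q\sqrt{1-q^2}$. So $p,q>0$, whence $B>0$, and either $p=q$ or $p^2+q^2=1$. Eliminating $A$ from the conditions $g=0$ on the two circles gives
\[
\frac1p+\frac1q=\artanh p+\artanh q .
\]
If $p^2+q^2=1$, then $\artanh p<\sinh(\artanh p)=p/q<1/q$, and likewise $\artanh q<1/p$, which is impossible. So $p=q$, $p\artanh p=1$ and $A=0$. The condition $|\na g|=1$ on $\p\Om$ gives $B=p\sqrt{1-p^2}$, which is \eqref{AC}. With $\sigma_3=\tanh\eta$ and longitude $\varphi$, we find
\[
X=B(\cosh\eta\cos\varphi,\ \cosh\eta\sin\varphi,\ -\eta),
\]
which is a catenoid. This completes the proof of Theorem C.\qed

\section{Appendix}

We state here the results quoted above. The first is Caffarelli's Lipschitz estimate \cite{C}.

\begin{prop}\label{prop-lip}
On each compact subset of $B_1$, the gradients of the solutions of \eqref{pde} are bounded independently of small $\e$.
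\end{prop}

A continuous function $w\ge0$ is a \emph{viscosity solution} if it is harmonic in $\{w>0\}$ and has the following property. Whenever $\phi\in C^2$, $\na\phi(x)\ne0$, and $\phi^+$ touches $w$ from below (above) at $x\in\p\{w>0\}$, we have $|\na\phi(x)|\le1$ (respectively $\ge1$). The next statement is \cite[Theorem 1.1]{DS}, followed by the hodograph method of \cite{KN} for higher regularity.

\begin{prop}\label{prop-flat}
There is $\delta=\delta(N)>0$ with the following property. Let $w$ be a viscosity solution in $B_1$ with $0\in\p\{w>0\}$ and $(x_1-\delta)^+\le w\le(x_1+\delta)^+$. Then in $B_{1/2}$ the free boundary is a smooth graph in the direction $x_1$, the function $w$ is smooth up to it from the positive side, and $|\na w|=1$ on it.
\end{prop}

The last is Minkowski's infinitesimal form of the Brunn--Minkowski inequality. The facts on convex bodies used to derive it are in \cite[Sections 3.4, 5.3 and 7.1]{Sch}.

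\begin{prop}\label{prop-BM}
Let $P:\R^3\to\R$ be convex and positively homogeneous of degree one. Then the quadratic form $f\mapsto\int_{\Sp^2}P\det(\na^2f+fI)$ is not positive definite on any two-dimensional subspace of $C^\infty(\Sp^2)$.
\end{prop}

\begin{proof}
The assertion passes to uniform limits of $P$ on $\Sp^2$, so we may take $P$ smooth with $\na^2P+PI>0$. The form is $3V(P,f,f)$, where $V$ is the mixed volume, a symmetric trilinear form. For small $|\delta|$, the function $P_\delta=P+\delta f$ is the support function of a body of volume $V(P_\delta,P_\delta,P_\delta)$. By the Brunn--Minkowski inequality, the cube root of this volume is concave in $\delta$. Hence $V(P,f,f)\le0$ on the hyperplane $V(P,P,f)=0$.
\end{proof}

\begin{thebibliography}{CLW}

\bibitem[AC]{AC} H. W. Alt and L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.

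\bibitem[C]{C} L. A. Caffarelli, \emph{Uniform Lipschitz regularity of a singular perturbation problem}, Differential Integral Equations 8 (1995), 1585--1590.

\bibitem[CJK]{CJK} L. A. Caffarelli, D. Jerison and C. E. Kenig, \emph{Global energy minimizers for free boundary problems and full regularity in three dimensions}, Contemp. Math. 350 (2004), 83--97.

\bibitem[CLW]{CLW} L. A. Caffarelli, C. Lederman and N. Wolanski, \emph{Uniform estimates and limits for a two phase parabolic singular perturbation problem}, Indiana Univ. Math. J. 46 (1997), 453--489.

\bibitem[CG]{CG} O. Chodosh and M. Gianocca, preprint on the first Steklov eigenvalue of free boundary minimal surfaces of genus zero (2026), as cited in \cite{PZ,Z}.

\bibitem[DS]{DS} D. De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. 13 (2011), 223--238.

\bibitem[FS]{FS} A. Fraser and R. Schoen, \emph{Sharp eigenvalue bounds and minimal surfaces in the ball}, Invent. Math. 203 (2016), 823--890.

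\bibitem[HKM]{HKM} C. Hines, J. Kolesar and P. McGrath, \emph{New homogeneous solutions for the one-phase free boundary problem}, arXiv:2509.09409.

\bibitem[I]{I} I. Izmestiev, \emph{The Colin de Verdi\`ere number and graphs of polytopes}, arXiv:0704.0349.

\bibitem[K]{K} A. L. Karakhanyan, \emph{Capillary surfaces arising in singular perturbation problems}, arXiv:1701.08232.

\bibitem[KN]{KN} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977), 373--391.

\bibitem[KW]{KW} D. Kriventsov and G. S. Weiss, \emph{Rectifiability, finite Hausdorff measure, and compactness for non-minimizing Bernoulli free boundaries}, arXiv:2306.10131.

\bibitem[L]{L} L. Lov\'asz, \emph{Steinitz representations of polyhedra and the Colin de Verdi\`ere number}, J. Combin. Theory Ser. B 82 (2001), 223--236.

\bibitem[PZ]{PZ} D. Parise and J. J. Zhu, \emph{Uniqueness of free boundary minimal annuli}, arXiv:2609.17512.

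\bibitem[RV]{RV} A. Ros and E. Vergasta, \emph{Stability for hypersurfaces of constant mean curvature with free boundary}, Geom. Dedicata 56 (1995), 19--33.

\bibitem[Sch]{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem[S05]{S05} R. Souam, \emph{Schiffer's problem and an isoperimetric inequality for the first buckling eigenvalue of domains on $\Sp^2$}, Ann. Global Anal. Geom. 27 (2005), 341--354.

\bibitem[S26]{S26} R. Souam, \emph{Remarks on the critical catenoid and an overdetermined eigenvalue problem in $\Sp^2$}, arXiv:2610.06386.

\bibitem[W98]{W98} G. S. Weiss, \emph{Partial regularity for weak solutions of an elliptic free boundary problem}, Comm. Partial Differential Equations 23 (1998), 439--455.

\bibitem[W03]{W03} G. S. Weiss, \emph{A singular limit arising in combustion theory: fine properties of the free boundary}, Calc. Var. Partial Differential Equations 17 (2003), 311--340.

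\bibitem[Z]{Z} Y. Zhao, \emph{A spinorial proof of rigidity for free boundary minimal annuli}, arXiv:2612.35483.

\end{thebibliography}
\end{document}
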